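\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\No}{N^{1,p}_0(\Omega)}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp conditions for global higher integrability]{Sharp conditions for global higher integrability of parabolic quasiminimizers in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the upper gradient of a parabolic quasiminimizer with $p$-growth is integrable over the whole cylinder to a power larger than $p$. The results hold for every $1<p<\infty$ in a complete doubling space with a Poincar\'e inequality. The admissible domains are characterized by an inequality of Hardy type. Under the usual Hardy inequality we also characterize the admissible initial values, and obtain a gain of optimal order in the quasiminimizing constant.
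\end{abstract}
\maketitle

\section{Introduction}

A weak solution of the parabolic $p$-Laplace equation
\[
\partial_tu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)
\]
in $\Om_T=\Om\times(0,T)$ satisfies, with $\alpha=p$, $K=1$ and $f=0$,
\begin{equation}\label{intro}
\begin{split}
\alpha\int_{\Om_T}u\,\partial_t\phi\,dx\,dt&+\int_{\{\phi\ne0\}}|\nabla u|^p\,dx\,dt\\
&\le K\int_{\{\phi\ne0\}}\bigl(|\nabla(u+\phi)|^p+f^p\bigr)\,dx\,dt
\end{split}
\end{equation}
for all compactly supported test functions $\phi$. Functions that satisfy \eqref{intro} with some $\alpha>0$, $K\ge1$ and $f\ge0$ are the parabolic quasiminimizers of Wieser \cite{W}. They include the solutions of equations of $p$-Laplace type with measurable coefficients. The definition extends to metric measure spaces when $|\nabla u|$ is replaced by the minimal upper gradient $g_u$. In that setting Masson and Parviainen \cite{MP} proved, for $p=2$, that $g_u\in L^{2+\eps}(\Om_T)$ for some $\eps>0$. They assume that the complement of $\Om$ is uniformly $2$-thick, that the space is linearly locally convex, and that the initial and boundary values are given by a function with higher integrable derivatives.

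Our main results, Theorems \ref{main1} and \ref{main2}, cover all $1<p<\infty$ and give conditions that are necessary as well as sufficient. The first concerns the domain. On a bounded open set $\Om$, all quasiminimizers with higher integrable data have $g_u\in L^{p+\delta}(\Om_T)$ for some $\delta>0$ if and only if there is a positive function $V$, with zero boundary values and with $g_V\in L^s$ for some $s>p$, such that
\[
\int_\Om(1+g_V)^p\frac{|v|^p}{V^p}\,d\mu\le C\int_\Om g_v^p\,d\mu\qquad\text{for all }v\in\No .
\]
If $V$ is the distance to the complement, this is the $p$-Hardy inequality, which is strictly weaker than thickness. The second result concerns such sets. For $0<\eps\le c/K$, data in $L^{p+\eps}$ give $g_u\in L^{p+\eps}(\Om_T)$ exactly when the initial values, after subtracting the boundary function, split into a Sobolev function with gradient in $L^{p+\eps}$ and a Besov function of smoothness $\eps/(2+\eps)$ and integrability $2+\eps$. The order $1/K$ cannot be improved. Linear local convexity is not needed.

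We also settle the range of the interior result. In $\R^n$ it holds for all quasiminimizers when $p\ge2n/(n+2)$, the endpoint included. For smaller $p$ it holds as soon as $u\in L^r$ for some $r>2$, and it fails without such an assumption, even for the $p$-Laplace equation.

The proofs use neither reverse H\"older inequalities nor intrinsic cylinders. They rest on Lemma \ref{projection}: the $L^2$-projection of $v$ onto the $\lambda$-Lipschitz functions equals $v$ wherever a maximal function of $g_v$ is small compared with $\lambda$. The projection is therefore a Lipschitz truncation. Moreover, $v$ minus its projection is the gradient of a convex functional on $L^2$. When this difference is used as a test function on each time slice, the time term becomes an exact derivative. We then sum over the levels $\lambda$.

Lipschitz truncation is due to Acerbi and Fusco \cite{AF}. Testing with truncations and integrating over the levels is the method of Lewis \cite{L}, carried over to space-time truncations by Kinnunen and Lewis \cite{KL2}. Measuring initial values by their distance to a scale of convex sets is in the spirit of nonlinear interpolation \cite{T}. We also use the power trick behind the self-improvement of Hardy's inequality \cite{KoZ}, and the derivation of Hardy inequalities from supersolutions \cite{An,AH,BR}. We are not aware of an earlier version of Lemma \ref{projection}.

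Interior higher integrability for parabolic systems was proved by Giaquinta and Struwe \cite{GS} for $p=2$, and by Kinnunen and Lewis \cite{KL} for $p>2n/(n+2)$. For quasiminimizers in metric spaces see \cite{MMPP,H}. Global estimates under thickness go back to Kilpel\"ainen and Koskela \cite{KK} in the elliptic case. Parabolic versions are in \cite{BP}, and Fujishima and Habermann \cite{FH} extended \cite{MP} to non-quadratic growth. These parabolic results do not reach $p\le2n/(n+2)$.

In that range B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} recently proved the interior result for weak solutions in $L^r$ with $r>n(2-p)/p$. For systems they require an additional structure condition, and they leave open whether the assumption on $r$ can be dropped at $p=2n/(n+2)$. Theorem \ref{interior} and Remark \ref{vector} show that it can. Chen, Nguyen and Zhao \cite{CNZ} obtained global $L^q$ estimates for $q>n(2-p)/2$ in smooth domains, with coefficients of small mean oscillation. Li and Zhao \cite{LZ} treated bounded solutions of $p$-Laplace equations in smooth domains, away from the initial time. They also showed that continuous initial values do not suffice up to that time.

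\section{Preliminaries}

\subsection{Doubling measure and notation}
Let $1<p<\infty$. Let $(X,d)$ be a complete metric space with a Borel measure $\mu$ such that
\[
0<\mu(B(x,2r))\le c_\mu\,\mu(B(x,r))<\infty
\]
for all $x\in X$ and $r>0$. Closed balls are then compact. We write $M$ for the centered maximal operator, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(X)$, and $d\nu=d\mu\,dt$. Spatial integrals are taken with respect to $\mu$, and over $X$ if no set is shown. We put $[t]_a=\max\{-a,\min\{t,a\}\}$.

\subsection{Upper gradients and Newtonian spaces}
A Borel function $g\ge0$ is a $p$-weak upper gradient of $v$ if $|v(x)-v(y)|\le\int_\gamma g\,ds$ for $p$-almost every rectifiable curve $\gamma$, where $x$ and $y$ are its endpoints. The space $N^{1,p}(\Om)$ consists of the functions $v\in L^p(\Om)$ that have such a $g$ in $L^p(\Om)$, and $g_v$ denotes the minimal one. The functions in $N^{1,p}(X)$ that vanish outside $\Om$ form $\No$. We use the product and chain rules freely, as well as the fact that $g_v=g_{v'}$ a.e.\ on $\{v=v'\}$; see \cite[Chapter 2]{BB}.

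\subsection{Poincar\'e and Sobolev inequalities}
We assume that there are $c_P$ and $\lambda_P\ge1$ such that
\[
\fint_B|v-v_B|\le c_P\,r\Bigl(\fint_{\lambda_PB}g_v^p\Bigr)^{1/p}
\]
for all balls $B$ of radius $r$ and all $v\in N^{1,p}(X)$. Then $X$ is connected, the exponent $1$ on the left can be raised to $p$, and $\Lip_c(\Om)$ is dense in $\No$ \cite[Chapters 4 and 5]{BB}. The space $N^{1,p}(X)$ is reflexive \cite{C}. By Keith and Zhong \cite{KeZ}, the exponent $p$ on the right can be lowered to some $q\in[1,p)$.

Put $H_v=C(Mg_v^q)^{1/q}$ at the common Lebesgue points of $v$ and $g_v^q$, and $H_v=\infty$ elsewhere. If $C$ is large enough, the usual telescoping argument gives
\begin{equation}\label{point}
\begin{gathered}
g_v\le H_v,\qquad \fint_{B(x,r)}|v-v(x)|\le rH_v(x),\\
|v(x)-v(y)|\le d(x,y)\max\{H_v(x),H_v(y)\}.
\end{gathered}
\end{equation}
The weak type estimate for $M$ gives
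\begin{equation}\label{weak}
\mu(\{H_v>t\})\le Ct^{-q}\int_{\{g_v>ct\}}g_v^q,\qquad t>0 .
\end{equation}

Throughout, $\Om\subset X$ is a bounded open set whose complement has positive $p$-capacity, and $d_\Om=\dist(\cdot,X\setminus\Om)$. Then, for some $p^*>p$,
\begin{equation}\label{sobolev}
\|v\|_{L^{p^*}}\le C_\Om\|g_v\|_{L^p}\qquad\text{for all }v\in\No;
\end{equation}
see \cite[Chapter 5]{BB}. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p,c_\mu,c_P,\lambda_P$ and on the constant $C_H$ in \eqref{hardy} below.

\subsection{Parabolic quasiminimizers}
\begin{definition}
Let $\alpha>0$, $K\ge1$ and $0\le f\in L^p(\Om_T)$. A function $u$ in $L^p(0,T;N^{1,p}(\Om))\cap L^2(\Om_T)$ is a \emph{quasiminimizer} if
\begin{equation}\label{qm}
\alpha\int_{\Om_T}u\,\partial_t\phi\,d\nu+\int_{\{\phi\ne0\}}g_u^p\,d\nu\le K\int_{\{\phi\ne0\}}(g_{u+\phi}^p+f^p)\,d\nu
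\end{equation}
for all $\phi\in\Lip_c(\Om_T)$.
\end{definition}

The quasiminimizers of \cite{MP} satisfy \eqref{qm} with $p=2$ and $f=0$. Averaging in time turns \eqref{qm} into an inequality on single time slices. Put $u_h(t)=h^{-1}\int_t^{t+h}u(s)\,ds$ for $0\le t\le T-h$.

\begin{lemma}\label{steklov}
Let $u$ be a quasiminimizer. There are $f_h\ge0$, with $f_h^p\to f^p$ in $L^1(\Om_T)$ as $h\to0$, such that for a.e.\ $t\in(0,T-h)$ and all $\phi\in\No\cap L^2(\Om)$,
\begin{equation}\label{slice}
2^{p-1}\alpha\langle\partial_tu_h,\phi\rangle+\int_{\{\phi\ne0\}}g_{u_h}^p\le4^pK\int_{\{\phi\ne0\}}(g_{u_h-\phi}^p+f_h^p).
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ and $t+h$ be Lebesgue points of $u\colon(0,T)\to L^2(\Om)$, and let $\phi\in\Lip_c(\Om)$. Test \eqref{qm} with $-\chi(s)\phi(x)$, where $\chi$ is piecewise linear and decreases to $\one_{[t,t+h]}$. This gives
\begin{equation}\label{slice0}
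\alpha\langle\partial_tu_h(t),\phi\rangle+\fint_t^{t+h}\!\!\int_{\{\phi\ne0\}}g_u^p\le K\fint_t^{t+h}\!\!\int_{\{\phi\ne0\}}(g_{u-\phi}^p+f^p).
\end{equation}

This inequality passes to the limit if $\phi_i\to\phi$ in $N^{1,p}\cap L^2$ and $\mu(\{\phi_i\ne0\}\triangle\{\phi\ne0\})\to0$. To extend it to $\phi\in\No\cap L^2$ we may thus assume that $\phi$ is bounded. By density and truncation there are uniformly bounded $\phi_i\in\Lip_c(\Om)$ that converge to $\phi$ in $N^{1,p}$, and hence in $L^2$. Choose $\sigma_i\downarrow0$ with $\mu(\{|\phi_i-\phi|>\sigma_i\})\to0$, and replace $\phi_i$ by $\phi_i-[\phi_i]_{\sigma_i}$. Then the measure of the symmetric difference tends to zero. The subtracted term has the upper gradient $g_{\phi_i-\phi}+g_\phi\one_{\{|\phi_i|\le\sigma_i\}}$, which tends to zero in $L^p$ because $g_\phi=0$ a.e.\ on $\{\phi=0\}$.

Finally, the triangle inequality turns \eqref{slice0} into \eqref{slice} with
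\[
f_h(t)^p=\fint_t^{t+h}\bigl(f(s)^p+g^p_{u(s)-u_h(t)}\bigr)\,ds,
\]
and we set $f_h=0$ for $t>T-h$. The convergence of $f_h^p$ follows from the continuity of translations in $L^p(0,T;N^{1,p}(\Om))$.
\end{proof}

\subsection{Standing assumptions}\label{standing}
The lateral values are given by a function $\eta\in L^p(0,T;N^{1,p}(\Om))\cap L^2(\Om_T)$. We take $f$ so large that
\begin{equation}\label{eta}
g_\eta\le f,\qquad\alpha\Bigl|\int_{\Om_T}\eta\,\partial_t\phi\,d\nu\Bigr|\le\|f\|_{L^p(\{\phi\ne0\})}^{p-1}\|g_\phi\|_{L^p(\Om_T)}
\end{equation}
for all $\phi\in\Lip_c(\Om_T)$. If $\partial_t\eta\in L^{p/(p-1)}(\Om_T)$, then by \eqref{sobolev} it suffices that $f\ge g_\eta+C(\Om,\alpha)|\partial_t\eta|^{1/(p-1)}$. We say that $u$ \emph{has data $(\eta,w_0)$}, where $w_0\in L^2(\Om)$, if $w=u-\eta$ satisfies
\[
w\in L^p(0,T;\No),\qquad\lim_{h\to0}\fint_0^h\|w(t)-w_0\|_{L^2}^2\,dt=0 .
\]
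The boundary condition of \cite{MP} is the case $w_0=0$.

\begin{lemma}\label{reduce}
If $u$ is a quasiminimizer and $\eta$ satisfies \eqref{eta}, then $w=u-\eta$ is a quasiminimizer with the constants $2^p\alpha$ and $CK$, and with the same $f$.
\end{lemma}

\begin{proof}
We have $g_u^p\ge2^{1-p}g_w^p-f^p$ and $g_{u+\phi}^p\le2^{p-1}(g_{w+\phi}^p+f^p)$. Since $g_\phi\le(g_w+g_{w+\phi})\one_{\{\phi\ne0\}}$, Young's inequality bounds the right side of the second estimate in \eqref{eta} by $\int_{\{\phi\ne0\}}(2^{-p}g_w^p+g_{w+\phi}^p+Cf^p)\,d\nu$. Insert these bounds in \eqref{qm} and multiply by $2^p$.
\end{proof}

\begin{definition}
Let $p<s<\infty$. The set $\Om$ satisfies $(H_s)$ if there is a bounded $V\in\No$ with $V\ge0$, $V>0$ a.e.\ in $\Om$ and $g_V\in L^s(X)$, such that
\begin{equation}\label{hardy}
\int_\Om(1+g_V)^p\frac{|v|^p}{V^p}\le C_H\int_\Om g_v^p\qquad\text{for all }v\in\No .
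\end{equation}
It satisfies $(H_\infty)$ if \eqref{hardy} holds with $V=d_\Om$.
\end{definition}

Since $g_{d_\Om}\le1$, condition $(H_\infty)$ is the $p$-Hardy inequality. It holds if $X\setminus\Om$ is uniformly $p$-thick \cite[Theorem 5.1]{KLT}; for bounded $\Om$, thickness at small radii is enough. The converse is false. For $p<n$, the unit ball of $\R^n$ without the origin and the balls $\overline B(2^{-k}e_1,4^{-k})$, $k\ge4$, is a counterexample.

\section{Estimates on a time slice}

Time plays no role in this section. We first show that a nearest point projection onto Lipschitz functions changes a function only near its irregular points. The weight $\theta$ below is needed only for sets that fail $(H_\infty)$, and the reader may first think of $b=\ell$.

\begin{lemma}[Projection]\label{projection}
There are $c_0\in(0,\frac14)$ and $C$, depending only on $c_\mu$, with the following property. Let $\lambda>0$ and let $\ell\ge0$ be $c_0\lambda$-Lipschitz on $X$. Let $b$ be measurable, with $0\le b\le\ell$ and $b=0$ outside $\Om$. Put $\theta=b/\ell$, where $0/0=0$, and
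\[
S=\{\theta\zeta:\ \zeta\text{ is $\lambda$-Lipschitz on $X$ and }|\zeta|\le\ell\}.
\]
If $\theta\zeta$ is the point of $S$ nearest to $v\in L^2(X)$, then for every $x\in X$
\begin{equation}\label{proj}
\bigl|\zeta(x)-[v(x)]_{\ell(x)}\bigr|\le C\sup_{r>0}\Bigl(\fint_{B(x,r)}\bigl(|v-v(x)|+\ell-b\bigr)-3c_0\lambda r\Bigr)_+ .
\end{equation}
\end{lemma}

\begin{proof}
The set $S$ is convex, and it is compact in $L^2(X)$ by the Arzel\`a--Ascoli theorem. So the nearest point exists and satisfies
\begin{equation}\label{vi}
\langle v-\theta\zeta,\,z-\theta\zeta\rangle\le0\qquad\text{for all }z\in S .
\end{equation}
By scaling let $\lambda=1$. Fix $x$ and put $k=[v(x)]_{\ell(x)}$. By symmetry we may assume that $\zeta(x)>k$. Then $k<\ell(x)$, and so $v(x)\le k$.

Since $\zeta\le\ell$ and $c_0<\frac12$, the function $\zeta-k-\frac12d(x,\cdot)$ attains its maximum $\beta\ge\zeta(x)-k>0$ at some point $y_0$. Put $R=\beta+d(x,y_0)$ and
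\[
h(y)=k+\beta-\tfrac1{10}R+\tfrac12d(x,y)+\tfrac12d(y_0,y),\qquad\varphi=(\zeta-h)_+ .
\]
The function $h$ is $1$-Lipschitz. By the triangle inequality,
\[
h(y)\ge k+\tfrac14d(x,y)\ge-\ell(x)+c_0d(x,y)\ge-\ell(y).
\]
Hence $\theta\min\{\zeta,h\}\in S$, and \eqref{vi} gives
\begin{equation}\label{vi2}
\int\theta(\theta\zeta-v)\varphi\le0 .
\end{equation}

The choice of $\beta$ gives $\varphi\le(\frac1{10}R-\frac12d(y_0,\cdot))_+$. Thus $\varphi\le R/10$, and $\varphi=0$ outside $B(y_0,R/5)\subset B:=B(x,2R)$. Since $\zeta$ is $1$-Lipschitz and $\zeta(y_0)-k=\beta+\frac12d(x,y_0)\ge R/2$, we also have
\[
\zeta-k\ge R/4\ \text{ on }B(y_0,R/5),\qquad\varphi\ge R/20\ \text{ on }B(y_0,R/40).
\]
On $B$ we have $\zeta-k\le2\ell+2c_0R$. Using $(1-\theta)\ell=\ell-b$ and $v(x)\le k$, we obtain there
\begin{align*}
\theta(\theta\zeta-v)&=(\zeta-k)-(1-\theta)(\zeta-k)-\theta(1-\theta)\zeta+\theta(k-v)\\
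&\ge(\zeta-k)-3(\ell-b)-2c_0R-|v-v(x)| .
\end{align*}
Let $m=\fint_B(|v-v(x)|+\ell-b)$. Inserting these bounds in \eqref{vi2} yields
\[
\frac{R^2}{80}\,\mu(B(y_0,R/40))\le\frac R{10}\,\mu(B)\,(3m+2c_0R).
\]
As $B\subset B(y_0,3R)$, this gives $\sigma R\le3m+2c_0R$ with $\sigma=1/(8c_\mu^7)$. Choose $c_0=\sigma/40$. Then $m-3c_0\cdot2R\ge\sigma R/6$. Since $\zeta(x)-k\le\beta\le R$, we have proved \eqref{proj}.
\end{proof}

We now choose the sets $S$. Let $p<s\le\infty$, and let $V$ be as in $(H_s)$; the inequality \eqref{hardy} is not used before Lemma \ref{energy}. For $0<\eps\le1$ and $j\in\mathbb Z$ put
\[
\kappa=\frac{s-p}{s+\eps},\qquad\delta=\kappa\eps,\qquad\lambda_j=2^j,\qquad a_j=c_0\lambda_j^\kappa .
\]
If $s=\infty$, we set $\kappa=1$, $Z=0$, $D=0$ and $\ell_j=b_j=a_jd_\Om$. If $s<\infty$, we set
\[
Z=H_V^{1/(1-\kappa)},\qquad D=\mu(\Om)+\int Z^{p+\delta}.
\]
Here $D<\infty$, because $(p+\delta)/(1-\kappa)=s$. By \eqref{point}, the function $a_jV$ is $c_0\lambda_j$-Lipschitz on $G_j=\{Z\le\lambda_j\}$. In this case we define
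\[
\ell_j(x)=\inf_{y\in G_j}\bigl(a_jV(y)+c_0\lambda_jd(x,y)\bigr),\qquad b_j=\min\{\ell_j,a_jV\},
\]
with $\ell_j=0$ if $G_j$ is empty. Thus $\ell_j=b_j=a_jV$ on $G_j$.

Let $S_j$ be the set of Lemma \ref{projection} for $\lambda_j,\ell_j,b_j$. For $v\in L^2(X)$ let $z_j$ be the point of $S_j$ nearest to $v$, and let $A_j=\{v\ne z_j\}$. Since $0\in S_j$, we have $\|z_j\|_{L^2}\le\|v\|_{L^2}$, and \eqref{vi} gives $\|v-z_j\|_{L^2}^2\le\langle v-z_j,v\rangle$. Hence
\begin{equation}\label{l2}
\|v-z_j\|_{L^2}^2\le\int_{A_j}v^2 .
\end{equation}

\begin{lemma}[Lipschitz truncation]\label{trunc}
Let $v\in\No\cap L^2(\Om)$. Put $H=H_v/c_0$, and let $Y=|v|/(c_0V)$ where $V>0$ and $Y=0$ elsewhere. Then $z_j\in\No$, and up to null sets
\begin{gather}
g_{z_j}\le3\max\{\lambda_j,Z\},\qquad z_j=[v]_{a_jV}\ \text{ on }\{\max\{H,Z\}\le\lambda_j\},\label{t1}\\
\{Y^{1/\kappa}>\lambda_j\}\subset A_j\subset\Om\cap\{\max\{H,Z,Y^{1/\kappa}\}>\lambda_j\}.\label{t2}
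\end{gather}
If $s=\infty$, then also $|z_j|\le CMv$ a.e.
\end{lemma}

\begin{proof}
On the convex set $\{0\le b\le\ell,\ |\zeta|\le\ell\}$, the partial derivatives of $(b,\zeta,\ell)\mapsto b\zeta/\ell$ are bounded by $1$. Hence $z_j\in\No$ and
\[
g_{z_j}\le g_{b_j}+(1+c_0)\lambda_j\le a_jg_V+2\lambda_j .
\]
Moreover $a_jg_V\le\max\{\lambda_j,Z\}$, since $g_V\le1$ if $s=\infty$ and $g_V\le Z^{1-\kappa}$ otherwise.

Let $\max\{H(x),Z(x)\}\le\lambda_j$. By \eqref{point} we have $\fint_{B(x,r)}|v-v(x)|\le c_0\lambda_jr$. If $s<\infty$, then $x\in G_j$, and so
\[
\ell_j-b_j\le c_0\lambda_jd(x,\cdot)+a_j|V-V(x)| .
\]
Thus $\fint_{B(x,r)}(\ell_j-b_j)\le2c_0\lambda_jr$, and this is trivial if $s=\infty$. The right side of \eqref{proj} vanishes at $x$, and $\ell_j(x)=b_j(x)=a_jV(x)$. This proves \eqref{t1}. The inclusions \eqref{t2} follow from \eqref{t1} and $|z_j|\le a_jV$. The last claim follows from \eqref{proj} with $b=\ell$.
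\end{proof}

Next we sum over the levels up to $\Lambda=2^N$. This cutoff keeps all integrals finite. Put $\gamma_j=\lambda_j^\delta-\lambda_{j-1}^\delta$ and
\[
\Psi_N(v)=\frac12\sum_{j\le N}\gamma_j\|v-z_j\|_{L^2}^2,\qquad\Theta(t)=t^p\min\{t^\eps,\Lambda^\delta\}.
\]
Half the squared distance to a closed convex set in a Hilbert space is a $C^1$ function, and its gradient is the point minus its projection. So $\Psi_N$ is $C^1$ on $L^2(X)$, with gradient $\sum_{j\le N}\gamma_j(v-z_j)$, and $\Psi_N(v)\le\Lambda^\delta\|v\|_{L^2}^2$. Note also that $\Theta(t)$ is a Lipschitz function of $t^p$, and that $\Theta(2t)\le C\Theta(t)$.

\begin{lemma}[Energy estimate]\label{energy}
Let $K\ge1$ and $0<\eps\le c/K$. Let $v\in\No\cap L^2(\Om)$, and assume \eqref{hardy} at least for the functions that vanish where $v$ does. Suppose that $0\le F\in L^p(\Om)$ and a bounded sequence $(m_j)$ satisfy
\begin{equation}\label{hyp}
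m_j+\int_{A_j}g_v^p\le K\int_{A_j}(g_{z_j}^p+F^p),\qquad j\le N .
\end{equation}
Then
\[
\sum_{j\le N}\gamma_jm_j+c\int g_v^p\min\{g_v,\Lambda\}^\delta\le CK\Bigl(\int_\Om\Theta(F)+D\Bigr).
\]
\end{lemma}

\begin{proof}
Summing geometric series, and using $1-2^{-\delta}\le\delta$ and $1-2^{-\kappa}\ge\kappa/2$, we get for $t\ge0$ and $m\ge\kappa$
\begin{equation}\label{sums}
\begin{gathered}
\tfrac12\min\{t,\Lambda\}^\delta\le\sum_{j\le N,\ \lambda_j<t}\gamma_j\le\min\{t,\Lambda\}^\delta,\\
\sum_{j\le N,\ \lambda_j<t}\gamma_j\lambda_j^m\le2\eps\min\{t,\Lambda\}^{m+\delta}.
\end{gathered}
\end{equation}
Put $\omega=\sum_{j\le N}\gamma_j\one_{A_j}\le\Lambda^\delta$ and $E=\int g_v^p\,\omega<\infty$. Write $H_*=\min\{H,\Lambda\}$ and $Y_*=\min\{Y,\Lambda^\kappa\}$. By \eqref{t2} and \eqref{sums},
\begin{equation}\label{omega}
\tfrac12Y_*^\eps\le\omega\le\max\{H_*^\delta,Z^\delta,Y_*^\eps\}\one_\Om .
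\end{equation}

We first bound $H_*$ in terms of $E$. Outside $A_j$ we have $g_v=g_{z_j}\le3\max\{\lambda_j,Z\}$ a.e. Hence $\omega\ge\frac16\min\{g_v,\Lambda\}^\delta$ a.e.\ on $\{g_v>3Z\}$, and
\begin{equation}\label{e1}
\int g_v^p\min\{g_v,\Lambda\}^\delta\le C(E+D).
\end{equation}
By \eqref{weak}, Fubini's theorem and $q<p$,
\begin{equation}\label{e2}
\begin{split}
\int H_*^{p+\delta}&\le C\int_0^\Lambda t^{p+\delta-q-1}\int_{\{g_v>ct\}}g_v^q\,d\mu\,dt\\
&\le C\int g_v^p\min\{g_v,\Lambda\}^\delta\le C(E+D).
\end{split}
\end{equation}

Next we bound $Y_*$. The function $U=|v|Y_*^{\eps/p}$ agrees a.e.\ with a Lipschitz function of $(|v|,V)$ that vanishes where $v$ does. By the chain rule,
\[
g_U\le Y_*^{\eps/p}\bigl(2g_v+\eps|v|g_V/V\bigr).
\]
The integral $I=\int_\Om(1+g_V)^p(|v|/V)^pY_*^\eps$ is finite by \eqref{hardy}. Applying \eqref{hardy} to $U$ and using \eqref{omega}, we get $I\le CE+C\eps^pI$. For small $\eps$ this gives
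\begin{equation}\label{e3}
\int(1+g_V)^pY_*^{p+\eps}\le CE .
\end{equation}

We now estimate the right side of \eqref{hyp}. On $A_j\cap\{\max\{H,Z\}\le\lambda_j\}$ we have $Y>\lambda_j^\kappa$ and $z_j=\pm a_jV$, so that $g_{z_j}=a_jg_V$ a.e.\ there. Together with \eqref{t1}, this gives
\begin{equation}\label{gz}
g_{z_j}^p\one_{A_j}\le C\lambda_j^p\one_{\{H>\lambda_j\}}+CZ^p\one_{\{Z>\lambda_j\}}+C\lambda_j^{\kappa p}(1+g_V)^p\one_{\{Y^{1/\kappa}>\lambda_j\}} .
\end{equation}
By \eqref{sums}, \eqref{e2} and \eqref{e3},
\[
\sum_{j\le N}\gamma_j\int_{A_j}g_{z_j}^p\le C\eps E+CD .
\]
Further, $F^p\omega\le\Theta(F)+\eps\,\omega^{1+p/\eps}$. This is clear where $F^\eps\ge\Lambda^\delta$, and elsewhere it is Young's inequality. By \eqref{omega},
\[
\int\omega^{1+p/\eps}\le\int_\Om\bigl(H_*^{\kappa p+\delta}+Z^{\kappa p+\delta}+Y_*^{p+\eps}\bigr)\le C(E+D),
\]
where for $\kappa<1$ we used $t^{\kappa p+\delta}\le1+t^{p+\delta}$.

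Multiplying \eqref{hyp} by $\gamma_j$ and summing, we arrive at
\[
\sum_{j\le N}\gamma_jm_j+E\le CK\eps E+CK\Bigl(\int_\Om\Theta(F)+D\Bigr).
\]
For $\eps\le c/K$ the first term on the right is at most $E/2$. The claim follows from \eqref{e1}.
\end{proof}

\section{Local estimates}

In this section $s=\infty$ and $V=d_\Om$, so that $\delta=\eps$ and $D=0$. We write $B_r=B(x_0,r)$, and we extend functions by zero outside $\Om$. The first result says that the Caccioppoli inequality survives when both integrands are raised to the power $1+\eps/p$.

\begin{theorem}[Caccioppoli]\label{cacc}
Let $w$ be a quasiminimizer. Assume either that $B_{3R}\subset\Om$, or that $\Om$ satisfies $(H_\infty)$ and $w\in L^p(0,T;\No)$. Let $0<\eps\le c/K$, $R\le\rho<\sigma\le2R$ and $0\le t_0<t_0+\tau<T$. Then
\begin{equation}\label{c1}
\int_{t_0+\tau}^T\int_{B_\rho}g_w^{p+\eps}\le C\int_{t_0}^T\int_{B_\sigma}\Bigl(\frac{w^2}\tau+\frac{|w|^p}{(\sigma-\rho)^p}+f^p\Bigr)^{1+\eps/p}.
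\end{equation}
If $w_h(t_0)\to w(t_0)$ in $L^2(\Om)$ as $h\to0$, then for every $\Lambda>0$
\begin{equation}\label{c2}
\int_{t_0}^T\int_{B_\rho}\Theta(g_w)\le C\Lambda^\eps\int_{B_\sigma}w(t_0)^2+C\int_{t_0}^T\int_{B_\sigma}\Bigl(\frac{|w|^{p+\eps}}{(\sigma-\rho)^{p+\eps}}+f^{p+\eps}\Bigr).
\end{equation}
Here $C$ depends also on $K$ and $\alpha$.
\end{theorem}

\begin{proof}
In both cases \eqref{hardy} holds for functions $U$ that vanish outside $B_{2R}$. Indeed, suppose that $B_{3R}\subset\Om$. Then $d_\Om\ge R$ on $B_{2R}$, and by connectedness $B_{3R}\setminus B_{2R}$ contains a ball of radius $R/2$. So the Poincar\'e inequality on $B_{3R}$ gives $\int|U|^p\le CR^p\int g_U^p$. We may assume that $\Lambda=2^N$.

Let $\rho\le r<r'\le\sigma$ and $\psi=\min\{1,(r'-d(\cdot,x_0))_+/(r'-r)\}$. Put $v=\psi w_h(t)$, and use $\phi=\psi(v-z_j)$ in \eqref{slice}. Then
\begin{gather*}
\{\phi\ne0\}=A_j\cap B_{r'},\qquad\langle\partial_tw_h,\phi\rangle=\langle\partial_tv,v-z_j\rangle,\\
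w_h-\phi=(1-\psi^2)w_h+\psi z_j .
\end{gather*}
Define
\[
F_0=\Bigl(g_{w_h}\one_{X\setminus B_r}+\frac{|w_h|+Mv}{r'-r}+f_h\Bigr)\one_{B_{r'}}.
\]
Since $|z_j|\le CMv$, we have $g_{w_h-\phi}\le g_{z_j}+CF_0$ on $B_{r'}$. Also $g_v\le g_{w_h}\one_{B_{r'}}+F_0$. With $\alpha'=4^{p-1}\alpha$ we get
\[
\alpha'\langle\partial_tv,v-z_j\rangle+\int_{A_j}g_v^p\le CK\int_{A_j}(g_{z_j}^p+F_0^p).
\]

Let $\chi(t)=\min\{1,(t-t_0)/\tau\}^2$ for \eqref{c1}, and let $\chi\equiv1$ for \eqref{c2}. By \eqref{l2} we may add $\frac12\alpha'(\chi'/\chi)\|v-z_j\|_{L^2}^2$ to the left side, if we replace $F_0^p$ by $F^p=F_0^p+\alpha(\chi'/\chi)v^2$. Lemma \ref{energy} then gives, for a.e.\ $t\in(t_0,T-h)$,
\[
\alpha'\frac d{dt}\bigl(\chi\Psi_N(v)\bigr)+c\chi\int_{B_r}\Theta(g_{w_h})\le CK\chi\int_\Om\Theta(F).
\]
We integrate in $t$ and let $h\to0$. On the right we use Jensen's inequality for $w_h$, the boundedness of $M$ on $L^{p+\eps}$, and $\chi(\chi'/\chi)^{1+\eps/p}\le4\tau^{-1-\eps/p}$. For the finite quantity $I(r)=\int_{t_0}^T\chi\int_{B_r}\Theta(g_w)$ we obtain
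\[
I(r)\le C_1\bigl(I(r')-I(r)\bigr)+\frac C{(r'-r)^{p+\eps}}\int_{t_0}^T\int_{B_\sigma}|w|^{p+\eps}+C\mathcal R .
\]
Here $\mathcal R$ is $\int_{t_0}^T\int_{B_\sigma}f^{p+\eps}$, plus $\int_{t_0}^T\int_{B_\sigma}(w^2/\tau)^{1+\eps/p}$ in the first case and $\Lambda^\eps\int_{B_\sigma}w(t_0)^2$ in the second.

Now we fill the hole: add $C_1I(r)$ to both sides and divide by $1+C_1$. The iteration lemma \cite[Lemma 6.1]{G} removes the term with $I(r')$ and replaces $r,r'$ by $\rho,\sigma$. This proves \eqref{c2}, and \eqref{c1} follows as $N\to\infty$.
\end{proof}

For $p\ge2$, interior higher integrability is known \cite{MMPP,H}. For $p<2$ we obtain the following.

\begin{theorem}[Interior higher integrability]\label{interior}
Let $1<p<2$, and let $u$ be a quasiminimizer with $f\in L^{p+\eps}(\Om_T)$ for some $\eps>0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $u\in L^r(\Om_T)$ for some $r>2$;
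\item[(ii)] \eqref{sobolev} holds with $p^*=2$, which in $\R^n$ means $p\ge2n/(n+2)$.
\end{enumerate}
If $B_{3R}\subset\Om$ and $0<\tau<T$, then $g_u\in L^{p+\eps'}(B_R\times(\tau,T))$ for some $\eps'>0$.
\end{theorem}

\begin{proof}
Case (i) follows from \eqref{c1} once $\eps$ is so small that $2(1+\eps/p)\le r$.

In case (ii) we may assume that $\eps\le\min\{c/K,2-p\}$. Fix $1<\beta<2/p$. For $k\ge0$ and a number $\Lambda_0\ge1$ put
\[
\rho_k=R(1+2^{-k}),\qquad t_k=\tau(1-2^{-k}),\qquad\Lambda_k=\Lambda_0^{\beta^k},
\]
and
\[
\Phi_k=\int_{t_k}^T\int_{B_{\rho_k}}g_u^p\one_{\{g_u>\Lambda_k\}} .
\]
In this proof $C$ may depend on $u,f,\Om,R,\tau,T$, but not on $k$ or $\Lambda_0$. Choose a Lebesgue point $t\in(t_k,t_{k+1})$ of $u$ such that
\[
\int_{B_{\rho_k}}g_{u(t)}^p\one_{\{g_{u(t)}>\Lambda_k\}}\le C^{k+1}\Phi_k,\qquad\int_\Om\bigl(g_{u(t)}^p+u(t)^2\bigr)\le C^{k+1}.
\]
Let $\sigma=(\rho_k+\rho_{k+1})/2$. Let $\psi$ be the cutoff function that equals $1$ on $B_\sigma$ and $0$ outside $B_{\rho_k}$, and put $v=\psi u(t)$. Then $g_v+Y\le CG$, where
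\[
G=\bigl(g_{u(t)}+2^k|u(t)|\bigr)\one_{B_{\rho_k}} .
\]
Let $z=z_j$, where $\lambda_j$ is comparable to a large constant multiple of $\Lambda_k$. By \eqref{t2} and \eqref{weak}, we have $\lambda_j^p\mu(A_j)\le C\int_{\{G>2\Lambda_k\}}G^p$. Since $g_z\le3\lambda_j$, it follows that
\begin{gather*}
\int g_{v-z}^p\le C\int_{\{G>2\Lambda_k\}}G^p\le C^{k+1}(\Phi_k+\Lambda_k^{p-2}),\\
\int g_z^{p+\eps}\le C\Lambda_k^\eps\int G^p\le C^{k+1}\Lambda_k^\eps .
\end{gather*}
By (ii), $\|v-z\|_{L^2}^2\le C^{k+1}(\Phi_k+\Lambda_k^{p-2})^{2/p}$. Also $\|z\|_{L^2}\le\|v\|_{L^2}\le C^{k+1}$.

By Lemma \ref{reduce}, $u-z$ is a quasiminimizer with $f+g_z$ in place of $f$. We apply \eqref{c2} to it with $t_0=t$, the radii $\rho_{k+1}<\sigma$, and $\Lambda=\Lambda_{k+1}$. Since $\Theta(g_u)\le C\Theta(g_{u-z})+Cg_z^{p+\eps}$ and $p+\eps\le2$, we get
\[
\Lambda_{k+1}^\eps\Phi_{k+1}\le C^{k+1}\bigl(\Lambda_{k+1}^\eps(\Phi_k+\Lambda_k^{p-2})^{2/p}+\Lambda_k^\eps\bigr).
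\]
Therefore
\[
\Phi_{k+1}\le C^{k+1}\bigl(\Phi_k^{2/p}+\Lambda_k^{-\eps(\beta-1)}\bigr).
\]

Put $y_k=y_0^{\beta^k}$, where $y_0\in(0,1)$ is so small that $2C^{k+1}y_k^{2/p-\beta}\le1$ for all $k$. Then take $\Lambda_0$ so large that $\Phi_0\le y_0$ and $\Lambda_0^{-\eps(\beta-1)}\le y_0^{2/p}$. By induction, $\Phi_k\le y_k=\Lambda_k^{-b}$ for all $k$, where $b>0$ is defined by $y_0=\Lambda_0^{-b}$. If $\eps'<b/\beta$, then $\sum_k\Lambda_{k+1}^{\eps'}\Phi_k<\infty$, and the claim follows.
\end{proof}

In $\R^n$, nothing is gained if both (i) and (ii) fail.

\begin{example}
Let $1<p<2n/(n+2)$, so that $\sigma=2p/(2-p)<n$. Let $\Om=(-1,2)^n$ and $\rho_k=2^{-k}$. For all large $k$ we can choose pairwise disjoint sets $U_k\subset[0,1)^n$, each a union of dyadic cubes of side $\rho_k$, with measure $m_k\simeq(k^{-2}\rho_k)^\sigma$. Fix $\vartheta\in C_c^\infty((0,1)^n)$ with $\int\vartheta=0$ and $\int\vartheta^2=1$. Let $\vartheta_k$ be the sum of the copies of $\vartheta$ obtained by translating and dilating it to the cubes of $U_k$. Then
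\[
u_0=\sum_kk^{-1}m_k^{-1/2}\vartheta_k\in L^2(\Om).
\]
Let $u\in C([0,T];L^2(\Om))\cap L^p(0,T;W_0^{1,p}(\Om))$ solve the parabolic $p$-Laplace equation with $u(0)=u_0$; see \cite[Chapter 2]{Li}. Testing with $\vartheta_k$ and using $1/p=1/2+1/\sigma$, we get for all $t\in[0,T]$
\[
|\langle u(t)-u_0,\vartheta_k\rangle|\le C\|\nabla\vartheta_k\|_{L^p}\le C\rho_k^{-1}m_k^{1/p}\le Ck^{-2}m_k^{1/2}.
\]
Since $\langle u_0,\vartheta_k\rangle=k^{-1}m_k^{1/2}$, the Poincar\'e inequality on the cubes gives, for large $k$ and any $s>p$,
\[
\tfrac12k^{-1}m_k^{1/2}\le\langle u(t),\vartheta_k\rangle\le C\rho_km_k^{1-1/s}\|\nabla u(t)\|_{L^s(U_k)} .
\]
Thus $\|\nabla u(t)\|_{L^s(U_k)}\ge ck^{-3}m_k^{1/s-1/p}\to\infty$. So for a.e.\ $t$, the gradient $\nabla u(t)$ belongs to no space $L^s((0,1)^n)$ with $s>p$.
\end{example}

\section{The initial and lateral boundary}

Two lemmas are still needed. The first identifies the functional $\Psi_\infty=\sup_N\Psi_N$, which will measure the initial values. For $v\in L^2(\Om)$, extended by zero, define
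\[
\|v\|_{\mathcal B_\eps}^{2+\eps}=\int_X\int_X\frac{|v(x)-v(y)|^{2+\eps}}{d(x,y)^\eps\,\mu(B(x,d(x,y)))}\,d\mu(y)\,d\mu(x)+\int_\Om\frac{|v|^{2+\eps}}{d_\Om^\eps}\,d\mu .
\]
In $\R^n$ the double integral is the Gagliardo integral of the space $W^{\eps/(2+\eps),\,2+\eps}$.

\begin{lemma}[Initial values]\label{besov}
If $s=\infty$, then $\Psi_\infty(v)\simeq\|v\|_{\mathcal B_\eps}^{2+\eps}$ for $v\in L^2(\Om)$, with constants that depend only on $c_\mu$ and $\eps$.
\end{lemma}

\begin{proof}
Put $e_j=|v-z_j|$ and $o_k(x)=\fint_{B(x,2^k)}|v-v(x)|$. By \eqref{proj} and doubling,
\[
e_j^2\le2v^2\one_{\{|v|>c_0\lambda_jd_\Om\}}+C\sum_{k\in\mathbb Z}o_k^2\one_{\{Co_k>\lambda_j2^k\}}\qquad\text{on }\Om .
\]
Hence
\[
\sum_j\gamma_je_j^2\le C|v|^{2+\eps}d_\Om^{-\eps}+C\sum_k2^{-k\eps}o_k^{2+\eps}.
\]
Integrate, and use Jensen's inequality together with
\[
\sum_{2^k>r}\frac{2^{-k\eps}}{\mu(B(x,2^k))}\le\frac{Cr^{-\eps}}{\mu(B(x,r))}.
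\]
This gives $\Psi_\infty(v)\le C\|v\|_{\mathcal B_\eps}^{2+\eps}$.

Conversely, consider the pairs with $2\lambda_jd(x,y)<|v(x)-v(y)|\le4\lambda_jd(x,y)$. Since $z_j$ is $\lambda_j$-Lipschitz, they satisfy $e_j(x)+e_j(y)>\lambda_jd(x,y)$. By symmetry and doubling, they contribute to the double integral at most
\[
C\lambda_j^{2+\eps}\int_X\int_{B(x,2e_j(x)/\lambda_j)}\frac{d(x,y)^2}{\mu(B(x,d(x,y)))}\,d\mu(y)\,d\mu(x)\le C\lambda_j^\eps\int e_j^2 .
\]
Where $2c_0\lambda_jd_\Om<|v|\le4c_0\lambda_jd_\Om$, we have $e_j\ge|v|/2$, and so $|v|^{2+\eps}d_\Om^{-\eps}\le C\lambda_j^\eps e_j^2$. Now sum over $j$.
\end{proof}

The second lemma shows that every $\Om$ carries a function that satisfies \eqref{hardy} and is itself an elliptic quasiminimizer. Formally it solves $-p\Delta_pV=1/V$.

\begin{lemma}[Barrier]\label{barrier}
There is a bounded $V\in\No$, with $V\ge0$ and $V>0$ a.e.\ in $\Om$, that satisfies \eqref{hardy} with $C_H=C(p)$ and
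\begin{equation}\label{Vqm}
\int_{\{z\ne V\}}g_V^p\le\int_{\{z\ne V\}}(g_z^p+1)\qquad\text{for all }z\in\No .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\sigma<1$. On the nonnegative functions in $\No$, the functional $\int g_v^p-\int_\Om\log(v+\sigma)$ is convex and continuous, and it is coercive by \eqref{sobolev}. Let $V_\sigma$ be a minimizer, and let $0\le z\in\No$. We compare $V_\sigma$ with $(1-t)V_\sigma+tz$, use the convexity of $v\mapsto\int g_v^p$, and let $t\downarrow0$. This gives
\[
\int g_{V_\sigma}^p+\int_\Om\frac z{V_\sigma+\sigma}\le\int g_z^p+\mu(\Om).
\]
The choice $z=0$ shows that the $V_\sigma$ are bounded in $\No$. By Mazur's lemma, convex combinations of the pairs $(V_\sigma,\sigma)$, with $\sigma\to0$, converge in norm and a.e.\ to some $(V,0)$. The left side above is convex in $(V_\sigma,\sigma)$. So Fatou's lemma with $z=d_\Om$ shows that $V>0$ a.e.\ in $\Om$, and in general it gives
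\begin{equation}\label{Vvi}
\int g_V^p-\int g_z^p\le\int_\Om\Bigl(1-\frac zV\Bigr)\qquad\text{for }0\le z\in\No .
\end{equation}

For $z\in\No$, apply \eqref{Vvi} to $z_+$. The right side is at most $\mu(\{z\ne V\})$, and \eqref{Vqm} follows. With $z=\min\{V,k\}$ and \eqref{sobolev} we get
\[
(k'-k)\,\mu(\{V>k'\})^{1/p^*}\le C_\Om\,\mu(\{V>k\})^{1/p},\qquad k'>k>0 .
\]
Since $p^*>p$, the usual De Giorgi--Stampacchia iteration shows that $V$ is bounded.

Finally, let $v\in\No$ be bounded, and put $W=|v|/(V+\sigma)$. For small $t>0$, the function $z=V+t|v|^p(V+\sigma)^{1-p}$ satisfies
\[
\frac zV-1\ge tW^p,\qquad g_z\le\bigl(1-t(p-1)W^p\bigr)g_V+tpW^{p-1}g_v .
\]
Insert $z$ in \eqref{Vvi}, divide by $t$ and let $t\downarrow0$. This gives
\[
\int W^p+p(p-1)\int(Wg_V)^p\le p^2\int(Wg_V)^{p-1}g_v .
\]
By Young's inequality, $\int(1+g_V)^pW^p\le C(p)\int g_v^p$. Let $\sigma\to0$, and remove the boundedness of $v$ by truncation.
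\end{proof}

\section{Global higher integrability}

The global estimates need no cutoff function, and they follow directly from Lemma \ref{energy}. We begin with the characterization of the domains.

\begin{theorem}[Global higher integrability]\label{main1}
Let $1<p<\infty$, $T>0$ and $\alpha>0$. Let $\Om$ be a bounded open set whose complement has positive $p$-capacity. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Om$ satisfies $(H_s)$ for some $s>p$.
\item[(ii)] Every quasiminimizer $u$ with data $(\eta,0)$, and with $f\in L^{p+\eps}(\Om_T)$ for some $\eps>0$, has $g_u\in L^{p+\delta}(\Om_T)$ for some $\delta>0$.
\item[(iii)] The same holds for the quasiminimizers with $K=2$, constant $f$ and data $(0,0)$.
\end{enumerate}
If $(H_s)$ holds and $0<\eps\le c/K$, then in \textup{(ii)} one can take $\delta=\eps(s-p)/(s+\eps)$, and
\[
\int_{\Om_T}g_u^{p+\delta}\,d\nu\le CK\Bigl(\int_{\Om_T}f^{p+\eps}\,d\nu+TD\Bigr).
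\]
\end{theorem}

\begin{proof}
Assume $(H_s)$ with $p<s\le\infty$, and let $0<\eps\le c/K$. For later use we allow general data $(\eta,w_0)$. By Lemma \ref{reduce}, $w=u-\eta$ is a quasiminimizer. Put $v=w_h(t)$, and use $\phi=v-z_j$ in \eqref{slice}. This gives \eqref{hyp} with the constant $CK$, with $F=f_h$, and with $m_j=\alpha'\langle\partial_tv,v-z_j\rangle$, where $\alpha'=2^{2p-1}\alpha$. By Lemma \ref{energy},
\[
\alpha'\frac d{dt}\Psi_N(w_h)+c\int g_{w_h}^p\min\{g_{w_h},\Lambda\}^\delta\le CK\Bigl(\int_\Om\Theta(f_h)+D\Bigr)
\]
for a.e.\ $t$. Integrate over $(0,T-h)$. As $h\to0$, we have $w_h(0)\to w_0$ in $L^2(\Om)$, while $g_{w_h}^p\to g_w^p$ and $f_h^p\to f^p$ in $L^1$. Letting $h\to0$ and then $N\to\infty$, we obtain
\begin{equation}\label{global}
\int_{\Om_T}g_w^{p+\delta}\,d\nu\le C\alpha\Psi_\infty(w_0)+CK\Bigl(\int_{\Om_T}f^{p+\eps}\,d\nu+TD\Bigr).
\end{equation}
Now $\Psi_\infty(0)=0$ and $g_u\le g_w+f$, and if $\delta<\eps$ then $f^{p+\delta}\le1+f^{p+\eps}$. This proves the estimate, and (i) implies (ii). Clearly (ii) implies (iii).

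Assume (iii). Let $V$ be as in Lemma \ref{barrier}, and put $u(x,t)=tV(x)$. This function has data $(0,0)$. Let $\phi\in\Lip_c(\Om_T)$ and $A=\{\phi\ne0\}$. Applying \eqref{Vqm} on each time slice with $z=V+\phi(\cdot,t)/t$, we get
\begin{equation}\label{tV}
\int_Ag_u^p\,d\nu\le\int_Ag_{u+\phi}^p\,d\nu+T^p\nu(A).
\end{equation}
Since $V$ is bounded, \eqref{sobolev}, \eqref{tV} and Young's inequality give
\begin{align*}
\alpha\int_{\Om_T}u\,\partial_t\phi\,d\nu=-\alpha\int_AV\phi\,d\nu
&\le C'\nu(A)^{1-1/p}\,\|g_u+g_{u+\phi}\|_{L^p(A)}\\
&\le\int_Ag_{u+\phi}^p\,d\nu+C''\nu(A),
\end{align*}
where $C'$ and $C''$ do not depend on $\phi$. Adding \eqref{tV}, we see that $u$ is a quasiminimizer with $K=2$ and constant $f$. By (iii), $g_V\in L^s$ for some $s>p$. Since $V$ satisfies \eqref{hardy}, condition $(H_s)$ holds.
\end{proof}

Under the Hardy inequality no integrability is lost between $f$ and $g_u$, and the initial values can be described exactly. For $w_0\in L^2(\Om)$ put
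\[
\mathcal T_\eps(w_0)=\inf\Bigl\{\|w_0-v_1\|_{\mathcal B_\eps}^{2+\eps}+T\int_\Om g_{v_1}^{p+\eps}:\ v_1\in\No\cap L^2(\Om)\Bigr\}.
\]

\begin{theorem}[Sharp global estimate]\label{main2}
Let $1<p<\infty$, and let $\Om$ satisfy $(H_\infty)$. There is $c=c(p,c_\mu,c_P,\lambda_P,C_H)>0$ such that the following holds for $0<\eps\le c/K$. If $u$ is a quasiminimizer with data $(\eta,w_0)$ and $f\in L^{p+\eps}(\Om_T)$, then
\begin{align}
\int_{\Om_T}g_u^{p+\eps}\,d\nu&\le C\,\mathcal T_\eps(w_0)+C\int_{\Om_T}f^{p+\eps}\,d\nu,\label{up}\\
\mathcal T_\eps(w_0)&\le C\int_{\Om_T}\bigl(g_u^{p+\eps}+f^{p+\eps}\bigr)\,d\nu,\label{down}
\end{align}
where $C$ depends also on $K$, $\alpha$ and $\eps$. In particular, $g_u\in L^{p+\eps}(\Om_T)$ if and only if $\mathcal T_\eps(w_0)<\infty$.
\end{theorem}

\begin{proof}
Here $s=\infty$, $\delta=\eps$ and $D=0$. Let $v_1\in\No\cap L^2(\Om)$. Then $u$ has data $(\eta+v_1,w_0-v_1)$, if $f$ is replaced by $f+g_{v_1}$. So \eqref{up} follows from \eqref{global} and Lemma \ref{besov}.

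For \eqref{down} we run the same estimate backwards in time. Let $w=u-\eta$, and assume that $g_w\in L^{p+\eps}(\Om_T)$. Choose a Lebesgue point $t_1\in(0,T)$ of $w$ such that $v_1=w(t_1)$ lies in $\No\cap L^2(\Om)$ and
\[
T\int_\Om g_{v_1}^{p+\eps}\le2\int_{\Om_T}g_w^{p+\eps}\,d\nu .
\]
Put $v=w_h(t)-v_1$ and $F=g_{w_h}+g_{v_1}+f_h$. Use $\phi=z_j-v$ in \eqref{slice}. Since $g_{w_h-\phi}\le g_{z_j}+2F$ and $g_v\le F$, we get
\[
-\alpha'\langle\partial_tv,v-z_j\rangle+\int_{A_j}g_v^p\le CK\int_{A_j}(g_{z_j}^p+F^p).
\]
By Lemma \ref{energy},
\[
-\alpha'\frac d{dt}\Psi_N(v)\le CK\int_\Om\Theta(F).
\]
Integrate over $(0,t_1)$ and let $h\to0$. Since $w_h(t_1)-v_1\to0$ in $L^2(\Om)$, this yields
\[
\Psi_N(w_0-v_1)\le C\int_{\Om_T}\bigl(g_w^{p+\eps}+f^{p+\eps}\bigr)\,d\nu .
\]
Let $N\to\infty$, and apply Lemma \ref{besov} and $g_w\le g_u+f$.
\end{proof}

Under the hypotheses of \cite{MP} on a bounded domain we have $p=2$ and $w_0=0$, and $(H_\infty)$ holds. In that case \eqref{up} reads
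\[
\int_{\Om_T}g_u^{2+\eps}\,d\nu\le C\int_{\Om_T}\bigl(g_\eta^{2+\eps}+|\partial_t\eta|^{2+\eps}\bigr)\,d\nu,
\]
where $C$ now depends also on $\Om$. Theorem \ref{cacc}, applied to $u-\eta$, gives the corresponding estimates on smaller cylinders.

\begin{remark}
The bound $\eps\le c/K$ has the best possible order in $K$, as the familiar power functions show. Let $\Om=(0,1)$, $K>1$, $\eps=p/(K-1)$ and $\beta=1-1/(p+\eps)$. Put $u(x,t)=x^\beta$. Since $u'$ is decreasing, for $0\le a<b\le1$ we have
\[
\fint_a^b|u'|^p\le\fint_0^b|u'|^p=K|u'(b)|^p\le K\Bigl(\fint_a^bu'\Bigr)^p .
\]
Jensen's inequality on the components of $\{\phi(\cdot,t)\ne0\}$ shows that $u$ is a quasiminimizer with constant $K$. It has data $\eta=x$ and $w_0=x^\beta-x$, with $f=1$. As $w_0$ is $\beta$-H\"older continuous and $\beta(2+\eps)>\eps$, we have $\|w_0\|_{\mathcal B_\eps}<\infty$. But $u'\notin L^{p+\eps}(0,1)$.
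\end{remark}

\begin{remark}\label{vector}
Theorems \ref{cacc}, \ref{interior} and \ref{main2} hold also for quasiminimizers with values in $\R^m$, with constants that depend on $m$. This covers all systems with $p$-growth and $p$-coercivity. One sets $|v|=\max_i|v^i|$ and $g_v=\max_ig_{v^i}$, uses the Euclidean scalar product in the $L^2$ terms, and projects each component separately. The only step that does not carry over is the identity $g_{z_j}=a_jg_V$ used for \eqref{gz}. For $s=\infty$ it is not needed, because \eqref{gz} then follows from $g_{z_j}\le3\lambda_j$ and \eqref{t2}.

We have proved Theorem \ref{main1} only for real-valued functions. Its necessity part uses quasiminimizers with $f\ne0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

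\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. (2) 34 (1986), 274--290.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza and N. Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.

\bibitem{BP} V. B\"ogelein and M. Parviainen, \emph{Self-improving property of nonlinear higher order parabolic systems near the boundary}, NoDEA 17 (2010), 21--54.

\bibitem{BR} L. Brasco and B. Ruffini, \emph{Compact Sobolev embeddings and torsion functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 817--843.

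\bibitem{C} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CNZ} K. Chen, Q.-H. Nguyen and N. Zhao, \emph{Global Calder\'on--Zygmund theory for parabolic $p$-Laplacian system: the case $1<p\le\frac{2n}{n+2}$}, arXiv:2109.02595.

\bibitem{FH} Y. Fujishima and J. Habermann, \emph{Global higher integrability for non-quadratic parabolic quasi-minimizers on metric measure spaces}, Adv. Calc. Var. 10 (2017), 267--301.

\bibitem{GS} M. Giaquinta and M. Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. 179 (1982), 437--451.

\bibitem{G} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{H} J. Habermann, \emph{Higher integrability for vector-valued parabolic quasi-minimizers on metric measure spaces}, Ark. Mat. 54 (2016), 85--123.

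\bibitem{KeZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) 167 (2008), 575--599.

\bibitem{KK} T. Kilpel\"ainen and P. Koskela, \emph{Global integrability of the gradients of solutions to partial differential equations}, Nonlinear Anal. 23 (1994), 899--909.

\bibitem{KL} J. Kinnunen and J. L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. 102 (2000), 253--271.

\bibitem{KL2} J. Kinnunen and J. L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. 40 (2002), 105--132.

\bibitem{KLT} R. Korte, J. Lehrb\"ack and H. Tuominen, \emph{The equivalence between pointwise Hardy inequalities and uniform fatness}, Math. Ann. 351 (2011), 711--731.

\bibitem{KoZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. 131 (2003), 1151--1158.

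\bibitem{L} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{LZ} Y. Li and Z. Zhao, \emph{Higher integrability for parabolic $p$-Laplace equations with gradient-dependent sources}, arXiv:2611.17154.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{MMPP} M. Masson, M. Miranda Jr., F. Paronetto and M. Parviainen, \emph{Local higher integrability for parabolic quasiminimizers in metric spaces}, Ric. Mat. 62 (2013), 279--305.

\bibitem{MP} M. Masson and M. Parviainen, \emph{Global higher integrability for parabolic quasiminimizers in metric measure spaces}, J. Anal. Math. 126 (2015), 307--339; arXiv:1302.5962.

\bibitem{T} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.

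\bibitem{W} W. Wieser, \emph{Parabolic $Q$-minima and minimal solutions to variational flow}, Manuscripta Math. 59 (1987), 63--107.

\end{thebibliography}

\end{document}
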